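\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\bigskip}

\title{A sharp criterion for the invertibility of adapted perturbations of identity on the Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} {\small Let $U=I_W+u$ be a square integrable adapted perturbation of identity on the Wiener space. We assume no regularity of the drift and differentiate only the conditional increments $E[u(t)-u(s)|\F_s]$. Let $N_j^2$ be the mean quadratic variation of their derivatives at mesh $2^{-j}$, the derivatives being measured against the uniform norm. If $\liminf n^{-1/2}(N_1+\dots+N_n)=0$, we show that the associated path-dependent stochastic differential equation has at most one solution of finite energy. Hence $U$ is almost surely invertible when its Girsanov exponential has mean one. The condition is exact: in dimension at least two, every regular sequence which violates it majorizes, up to a constant, the numbers $N_j$ of a non-invertible shift. The criterion covers both Lipschitz functional drifts and measurable Markovian drifts. It also applies to Volterra, self-interacting, kinetic and degenerate equations.}

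\section{Introduction}

This paper determines how much regularity an adapted shift of the Wiener space needs in order to be invertible. Let $W=C_0([0,1],\R^d)$, with Wiener measure $\mu$, Cameron--Martin space $H$ and canonical filtration $(\F_t)$. Let $u(t)=\int_0^t\dot u_s\,ds$, where $\dot u$ is a progressively measurable functional of the path, and put
$$
U=I_W+u,\qquad \rho(-\delta u)=\exp\Big(-\int_0^1\dot u_s\cdot dW_s-\frac12|u|_H^2\Big).
$$
When $E[\rho(-\delta u)]=1$, inverting $U$ amounts to finding a strong solution of
\begin{equation}\label{sde}
X_t=B_t-\int_0^t\dot u_s(X)\,ds ,
\end{equation}
where $B$ is a Brownian motion. Tsirelson \cite{Ts} showed that this can be impossible for a bounded drift.

Two kinds of sufficient conditions are known. The first allows arbitrary dependence on the past, but asks the drift to be differentiable. Besides the Lipschitz condition, there is the theorem of \"Ust\"unel and Zakai \cite{UZ}: $U$ is invertible if $u\in\DD_{p,1}(H)$ and $\exp(\frac12\|\nabla u\|_2^2-\delta u)\in L^q(\mu)$, with $p,q$ conjugate.

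The second kind allows a rough drift, but relies on a Markovian structure. For $\dot u_t=f(t,W_t)$ it suffices that $f$ be bounded \cite{Zv,Ve} or suitably integrable \cite{KR,RZ}. The preprint \cite{U25} treats Markovian drifts whose Girsanov exponential has mean one and lies in $L^{1+\eps}$. A Lipschitz functional may be added to a singular Markovian drift \cite{Ba,Hu}. For kinetic equations some regularity in the position is used, of order $2/3$ in \cite{CdR,Zh} and down to $1/2$ in \cite{CH}.

There is also an exact characterization of invertibility, as an equality between entropy and energy \cite{U09}. The entropy, however, can seldom be computed from the drift.

We give one analytic condition which explains both kinds of results. It concerns the conditional increments under the Wiener measure,
$$
a_{s,t}=E[u(t)-u(s)\,|\,\F_s].
$$
These are often differentiable when $u$ is not. Suppose that $|\nabla_ha_{s,t}|\le g_{s,t}\sup_{r\le s}|h(r)|$ for all $h\in H$, and set
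\begin{equation}\label{N}
N_j^2=\frac1\tau\int_0^{1-\tau}E[g_{s,s+\tau}^2]\,ds,\qquad \tau=2^{-j}.
\end{equation}
This is the expected sum of the $g^2$ over a randomly translated grid of mesh $\tau$. Theorem \ref{main} states that pathwise uniqueness holds for (\ref{sde}) if $u\in L^2(\mu,H)$ and
\begin{equation}\label{C}
\liminf_{n\to\infty}\frac{N_1+\dots+N_n}{\sqrt n}=0 .
\end{equation}
A Lipschitz drift has $N_j=O(2^{-j/2})$. A Markovian drift has $\sum_jN_j^2\le CE|u|_H^2$, with no regularity at all. Both satisfy (\ref{C}).

Theorem \ref{opt} is a converse. Let $d\ge2$ and let $(x_j)$ be bounded and positive with $x_{j+1}/x_j\to1$. Together, the two theorems say that
\begin{quote}
{\it the bound $N_j=O(x_j)$ implies invertibility, for all adapted $u\in L^2(\mu,H)$ with $E[\rho(-\delta u)]=1$, if and only if $\liminf n^{-1/2}\sum_{j\le n}x_j=0$.}
\end{quote}
For example, $N_j=o(j^{-1/2})$ suffices and $N_j=O(j^{-1/2})$ does not. This is a statement about the size of the $N_j$. An individual shift can be invertible without satisfying (\ref{C}), for instance if its drift acts with a fixed delay.

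The proof interpolates linearly between two solutions and applies the Girsanov theorem to the interpolants. This device is used for Markovian equations in \cite{FF,DFRV,BLM}, and \cite{UZ} interpolates between drifts. We expand the difference of the solutions in dyadic martingale differences, as in L\^e's stochastic sewing lemma \cite{Le} and its precursor \cite{Da}. The sewing lemma needs a summable gain from one scale to the next, whether geometric or logarithmic \cite{CHZ}. Here $\sum N_j$ may diverge, so it does not apply. We proceed instead in two steps.
\begin{itemize}
\item We show that doubling the distance between the solutions consumes a definite share of $N_1,\dots,N_n$. The terms of L\'evy area type are controlled by stopping a weighted quadratic variation of the difference.
\item We observe that, among about $n/6$ successive doublings, one must receive too small a share. This count is in the spirit of the logarithmic estimates of Crippa and De Lellis \cite{CDL}.
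\end{itemize}

Section 2 contains the preliminaries. Section 3 proves the criterion, in a form where the uniform norm may be replaced by certain random seminorms. Section 4 proves its optimality. Section 5 verifies it for drifts which are only measurable in the present position or in a Volterra integral of the path, for sums of such drifts, for perturbations of degenerate diffusions, and for kinetic equations.

\section{Preliminaries}

We write $\pi_th=h(\cdot\wedge t)$, and $\|h\|_\infty$ for the uniform norm. The Sobolev spaces are denoted by $\DD_{p,1}$, the derivative by $\nabla$ and its adjoint by $\delta$, and $\nabla_hF=(\nabla F,h)_H$. We use two standard facts (cf.\ \cite{Nu} and Chapter 5 of \cite{Bo}). First, if $F\in\DD_{2,1}$, then
\begin{equation}\label{cond}
\nabla_hE[F|\F_s]=E[\nabla_{\pi_sh}F|\F_s].
\end{equation}
Second, say that $F\in L^2(\mu,\R^d)$ has the derivative $\nabla_hF\in L^2$ along $h$ if
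$$
E[F(\phi\,\delta h-\nabla_h\phi)]=E[\phi\,\nabla_hF]
$$
for all smooth cylindrical $\phi$. If this holds for each $h$, with $|\nabla_hF|\le g\|h\|_\infty$ for a fixed $g\in L^2$, then $F\in\DD_{2,1}(\R^d)$ and almost surely the bound holds for all $h$ at once.

Let $B$ be a Brownian motion on a filtered space $(\Omega,(\G_t),P)$ satisfying the usual conditions, and let $\sigma_0\le1$ be a stopping time. A {\it solution on} $[0,\sigma_0]$ is a continuous adapted process $X$ which almost surely satisfies (\ref{sde}) for $t\le\sigma_0$ and has finite energy:
$$
\int_0^{\sigma_0}|\dot u_s(X)|^2ds<\infty .
$$
If $\sigma_0=1$ we simply call it a solution. It is strong if it is adapted to the completed filtration of $B$. We call $U$ almost surely invertible if $U\circ V=V\circ U=I_W$ $\mu$-a.s.\ for some measurable $V$.

\begin{lemma}\label{yw}
Assume $E[\rho(-\delta u)]=1$. If any two solutions driven by the same Brownian motion coincide, then $U$ is almost surely invertible. If $U$ has an almost sure inverse $V$, then $V$ is adapted and $V(B)$ is a strong solution.
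\end{lemma}
\proof Under $\nu=\rho(-\delta u)\mu$, which is equivalent to $\mu$, the process $U$ is an $(\F_t)$-Brownian motion and the canonical process is a solution driven by $U$. The Yamada--Watanabe argument (\cite{IW}, Theorem IV.1.1) only glues two copies of this solution, so it stays within the class of finite energy. It gives $V$ with $V\circ U=I_W$ $\nu$-a.s. Since $U\nu=\mu$, we also have $U\circ V=I_W$ $\mu$-a.s.

For the second claim, $\F_t$ is independent under $\nu$ of the increments of $U$ after $t$. Hence an $\F_t$-measurable function of $U$ is a function of $\pi_tU$, and $V$ is adapted. The identity $U\circ V=I_W$ is equation (\ref{sde}). \qed

Let $Y^0,Y^1$ be two solutions on $[0,\sigma_0]$ with the same $B$, and put $\alpha^i_t=\dot u_t(Y^i)$. For $R>0$ let $\sigma$ be the minimum of $\sigma_0$ and the first time at which
$$
\sum_{i=0,1}\Big(\int_0^t|\alpha^i_s|^2ds+\Big|\int_0^t\alpha^i_s\cdot dB_s\Big|\Big)
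$$
reaches $R$. Then $P(\sigma=\sigma_0)\to1$ as $R\to\infty$. For $\theta\in[0,1]$ define
\begin{equation}\label{interp}
\alpha^\theta=(1-\theta)\alpha^0+\theta\alpha^1,\qquad X^\theta_t=B_t-\int_0^{t\wedge\sigma}\alpha_s^\theta\,ds,\qquad h=X^1-X^0 .
\end{equation}
Thus $X^i=Y^i$ on $[0,\sigma]$, $h=\pi_\sigma h$ and $|h|_H^2\le2R$. For a Wiener functional $F$ we write $\Delta F=F(X^1)-F(X^0)$.

\begin{lemma}\label{chain}
Each $X^\theta$ is a $(\G_t)$-Brownian motion under a probability $P^\theta$ with $e^{-R}\le dP^\theta/dP\le e^R$. For $F\in\DD_{1,1}$ with values in a separable Hilbert space,
$$
\Delta F=\int_0^1(\nabla F(X^\theta),h)_H\,d\theta\quad\mbox{a.s.}
$$
\end{lemma}
\proof Take the density $\exp(\int_0^\sigma\alpha^\theta\cdot dB-\frac12\int_0^\sigma|\alpha^\theta|^2ds)$. The formula is clear for smooth cylindrical $F$. It extends by density, because $h$ is bounded in $H$ and $E|G(X^\theta)|\le e^R\|G\|_{L^1(\mu)}$ for all $G$ and $\theta$. \qed

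We shall write $\nabla_hF(X^\theta)$ for the integrand. Taking $Y^0=Y^1$ and letting $R\to\infty$ shows that the law of a solution is absolutely continuous with respect to $\mu$.

\begin{remark}\rm
Lemma \ref{chain} already removes the exponential moment from the theorem of \cite{UZ}. If $u\in\DD_{1,1}(H)$ is adapted, then $h=-\pi_\sigma Ah$ with $A=\int_0^1\nabla u(X^\theta)d\theta$. The operator $A$ has a square integrable kernel of Volterra type, so $h=0$ by Gronwall's lemma. The difficulty in what follows is that $\nabla u$ need not exist.
\end{remark}

\subsection{A form of Davis' inequality}

Fix $n\ge1$, a number $x\in[0,1)$, and weights $\omega_1,\dots,\omega_n>0$ with sum one. For $1\le j\le n$ let $\D_j$ be the set of those intervals $[x+l2^{-j},x+(l+1)2^{-j}]$, $l\in\mathbb Z$, which lie in $[0,1]$.

Let $y$ be a vector valued function of closed intervals $Q\subset[0,1]$. Put $y^*(I)=\sup_{Q\subset I}|y(Q)|$ and, for an interval $K$,
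$$
\|y\|_K^2=y^*(K)^2+\sum_{j=1}^n\omega_j\sum_{I\in\D_j}y^*(I\cap K)^2 .
$$
This seminorm increases with $|y|$ and with $K$. A path $h$ is viewed as the interval function $h([s,t])=h(t)-h(s)$. An array $z=(z_L,L\in\D_j)$ defines the interval function $\Sigma z(Q)=\sum_{L\subset Q}z_L$. If $\phi\ge0$ is superadditive over non-overlapping intervals, then clearly
\begin{equation}\label{super}
|y|^2\le\phi\quad\Longrightarrow\quad\|y\|_K^2\le2\phi(K).
\end{equation}
In particular $\|\Sigma z\|_K\le\sqrt2\sum_{L\subset K}|z_L|$.

\begin{lemma}\label{davis}
Suppose that, for each $L=[s,t]\in\D_j$, the variable $z_L$ is integrable and $\G_t$-measurable with $E[z_L|\G_s]=0$. Then
$$
E\|\Sigma z\|_{[0,1]}\le16\,E\Big(\sum_L|z_L|^2\Big)^{1/2}.
$$
\end{lemma}
\proof We follow the classical argument of Davis and Garsia \cite{Ga}. For square integrable martingale differences $\xi_L$, Doob's inequality gives $E[(\Sigma\xi)^*(I)^2]\le16\sum_{L\subset I}E|\xi_L|^2$. Hence
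\begin{equation}\label{doob}
E\|\Sigma\xi\|_{[0,1]}^2\le32\sum_LE|\xi_L|^2 .
\end{equation}
Number the intervals from left to right, and let $E_{l-1}$ be the conditional expectation at the left end of the $l$-th one. Put $Y_l=(\sum_{i\le l}|z_i|^2)^{1/2}$, and let $Y$ be the last of these. Split $z_l=z_l'+z_l''$ with $z_l'=z_l1_{\{Y_l>2Y_{l-1}\}}$. With $0/0=0$ we have
$$
|z_l'|\le2(Y_l-Y_{l-1}),\qquad |z_l''|^2/Y_{l-1}\le3(Y_l-Y_{l-1}).
$$
By (\ref{super}), the array $z_l'-E_{l-1}z_l'$ contributes at most $4\sqrt2\,EY$. The remaining array is $z_l''-E_{l-1}z_l''=Y_{l-1}^{1/2}\xi_l$, where the $\xi_l$ are martingale differences with $\sum E|\xi_l|^2\le3EY$. Since $Y_l$ increases, Abel summation bounds its seminorm by $Y^{1/2}\|\Sigma\xi\|_{[0,1]}$. By (\ref{doob}) and the Cauchy--Schwarz inequality, this has expectation at most $\sqrt{96}\,EY$. \qed

\section{A criterion for invertibility}

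\begin{definition}\label{gauge}\rm
A {\it gauge} is a family $p_t(w,\cdot)$, $t\in[0,1]$, $w\in W$, of continuous seminorms on $H$ with the following properties.
\begin{enumerate}
\item $p_t(w,h)$ is $\F_t$-measurable in $w$, nondecreasing in $t$, and equal to $p_t(w,\pi_th)$.
\item There is a constant $\kappa$ such that
$$
E[p_1(X,h)^2]\le\kappa\,E\|h\|_\infty^2
$$
whenever $X$ is a Brownian motion on a filtered probability space and $h$ is an adapted process on that space, bounded in $H$.
\end{enumerate}
\end{definition}

The main example is the {\it uniform gauge} $p_t(w,h)=\|\pi_th\|_\infty$. Another gauge is needed only for Corollary \ref{diff}.

\begin{theorem}\label{main}
Let $u\in L^2(\mu,H)$ be adapted and let $p$ be a gauge. Suppose that for each $\tau=2^{-j}$, $j\ge1$, and almost every $s\in[0,1-\tau]$, we have $a_{s,s+\tau}\in\DD_{2,1}(\R^d)$ and, almost surely,
\begin{equation}\label{grad}
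|\nabla_ha_{s,s+\tau}(w)|\le g_{s,s+\tau}(w)\,p_s(w,h)\quad\mbox{for all }h\in H,
\end{equation}
where $g$ is measurable in $(s,w)$. Suppose that the numbers $N_j$ defined by (\ref{N}) satisfy (\ref{C}). Then any two solutions on $[0,\sigma_0]$ with the same Brownian motion coincide on $[0,\sigma_0]$.

If moreover $E[\rho(-\delta u)]=1$, then $U$ is almost surely invertible, and its inverse is the unique solution of (\ref{sde}), which is strong.
\end{theorem}
\proof Fix $R$ and use the notation (\ref{interp}). Below, $C$ depends only on $R$, $\kappa$ and $E|u|_H^2$. We shall prove that, for $n\ge6$ and $m=\lfloor n/6\rfloor$,
\begin{equation}\label{key}
P(\|h\|_\infty\ge2^{-m})\le C\Big(\frac{N_1+\dots+N_n}{\sqrt m}+2^{-m}\Big).
\end{equation}
By (\ref{C}) this gives $h=0$. Letting $R\to\infty$ proves uniqueness, and Lemma \ref{yw} gives the rest.

\medskip\noindent{\it Step 1: the grid and the weights.} For $I=[s,t]$ write $u_I=u(t)-u(s)$, $a_I=a_{s,t}$ and $g_I=g_{s,t}$. The average of $\sum_{I\in\D_j}Eg_I^2$ over the offset $x\in[0,1)$ is $N_j^2$. We can therefore choose $x$ so that (\ref{grad}) holds for every interval of $\D_1,\dots,\D_n$ and
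$$
\sum_{j\le n}\Big(\sum_{I\in\D_j}Eg_I^2\Big)^{1/2}\le\sum_{j\le n}N_j .
$$
Let $L'$ and $L''$ be the left and right halves of $L$. Define
$$
\begin{array}{lll}
b_L=a_{L'}+a_{L''}-a_L,\quad&G_L=g_L+g_{L'}+g_{L''},\quad&\mbox{if }L\in\D_j,\ j<n,\\[2pt]
b_L=u_L-a_L,&G_L=g_L,&\mbox{if }L\in\D_n .
\end{array}
$$
In both cases $E[b_L|\F_s]=0$ for $L=[s,t]$. Telescoping gives, for $I\in\D_i$,
\begin{equation}\label{tele}
u_I=a_I+\sum_{j=i}^n\ \sum_{L\in\D_j,\,L\subset I}b_L .
\end{equation}
Put $\nu_j=(\sum_{L\in\D_j}EG_L^2)^{1/2}$ and $\nu=\sum_{j\le n}\nu_j$, so that $\nu\le3\sum_{j\le n}N_j$. Take $\omega_j=\frac12(\nu_j/\nu+1/n)$, or $\omega_j=1/n$ if $\nu=0$. Then $\sum_j\nu_j^2/\omega_j\le2\nu^2$.

\medskip\noindent{\it Step 2: choice of a doubling.} Let $\tau_k=\inf\{t:|h(t)|\ge2^{-k}\}\wedge\sigma$, so that $\tau_{k+1}\le\tau_k$. Define
$$
q_k=\sum_{j=1}^n\frac1{\omega_j}\int_0^1E\sum_{L=[s,t]\in\D_j}1_{\{\tau_{k+1}\le s<\tau_k\}}\,G_L(X^\theta)^2\,d\theta .
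$$
For a given $L$ the events in this formula are disjoint as $k$ varies. Hence $\sum_kq_k\le2e^R\nu^2$. We fix $k\in\{m,\dots,2m-1\}$ with
\begin{equation}\label{cheap}
q_k\le2e^R\nu^2/m .
\end{equation}
Put $\eps=2^{-k}$ and
$$
S=\tau_{k+1},\qquad T=\inf\{t\ge S:\|h\|_{[S,t]}\ge\eps\}\wedge\tau_k,\qquad K=[S,T].
$$
The process $t\mapsto\|h\|_{[S,t]}$ is continuous and adapted. So $T$ is a stopping time, and
\begin{equation}\label{stop}
\|\pi_Th\|_\infty\le\eps,\qquad\|h\|_K\le\eps .
\end{equation}
Suppose that $\|h\|_\infty\ge\eps$. If $T<\tau_k$, then $\|h\|_K=\eps$. If $T=\tau_k$, then $|h(T)|=\eps$ and $|h(S)|=\eps/2$. In both cases $\|h\|_K\ge\eps/2$. Consequently
\begin{equation}\label{markov}
P(\|h\|_\infty\ge2^{-m})\le\frac2\eps\,E\|h\|_K .
\end{equation}

\medskip\noindent{\it Step 3: expansion of $h$.} Let $Q\subset K$ be an interval. Among the intervals of $\D_1\cup\dots\cup\D_n$ contained in $Q$, consider the maximal ones. There are at most two of each length. They cover $Q$, apart from at most two intervals of length at most $2^{-n}$. On each maximal interval $I$ we have $h(I)=-\Delta u_I$, because $K\subset[0,\sigma]$. Thus (\ref{tele}) yields
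\begin{align*}
|h(Q)|\le{}&2\Big(2^{-n}\int_Q|\dot h_t|^2dt\Big)^{1/2}+2\sum_{j=1}^n\Big(\sum_{L\in\D_j,\,L\subset Q}|\Delta a_L|^2\Big)^{1/2}\\
&+\sum_{j=1}^n\Big|\sum_{L\in\D_j,\,L\subset Q}\Delta b_L\Big| .
\end{align*}
Write $\Delta b^j$ for the array $(\Delta b_L,L\in\D_j)$. By (\ref{super}),
\begin{equation}\label{exp}
\|h\|_K\le C2^{-n/2}+3\sum_{j=1}^n\Big(\sum_{L\in\D_j,\,L\subset K}|\Delta a_L|^2\Big)^{1/2}+\sum_{j=1}^n\|\Sigma\Delta b^j\|_K .
\end{equation}
The term $j=n$ of the last sum needs no derivative. For $i=0,1$, the variables $b_L(X^i)$, $L\in\D_n$, are martingale differences under $P^i$. Moreover $\sum_{L\in\D_n}E|b_L|^2\le2^{-n}E|u|_H^2$. Lemmas \ref{chain} and \ref{davis} give
\begin{equation}\label{rem}
E\|\Sigma\Delta b^n\|_K\le C2^{-n/2}.
\end{equation}

\medskip\noindent{\it Step 4: the other terms.} For $L=[s,t]$ with midpoint $r$, set
$$
\chi_L=1_{\{S\le s<T\}},\qquad h^L=\chi_L\,(\pi_{r\wedge T}h-\pi_sh).
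$$
The variable $\chi_L$ is $\G_s$-measurable. The process $h^L$ is adapted, and $\|h^L\|_\infty\le h^*(L\cap K)$. If $L\subset K$, then $\chi_L=1$ and $h^L=\pi_rh-\pi_sh$. Define
\begin{align*}
\Gamma_j^\theta&=\Big(\sum_{L\in\D_j}\chi_LG_L(X^\theta)^2\Big)^{1/2},\\
Z_j^\theta&=p_1(X^\theta,\pi_Th)+\Big(\sum_{L\in\D_j}p_1(X^\theta,h^L)^2\Big)^{1/2}.
\end{align*}
Apply the second property of the gauge under $P^\theta$, and then (\ref{stop}). This gives
$$
\sum_j\omega_jE(Z_j^\theta)^2\le C\,E\big[\|\pi_Th\|_\infty^2+\|h\|_K^2\big]\le C\eps^2 .
$$
Also $\sum_j\omega_j^{-1}\int_0^1E(\Gamma_j^\theta)^2d\theta\le q_k$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\sum_{j=1}^n\int_0^1E[Z_j^\theta\Gamma_j^\theta]\,d\theta\le C\eps\sqrt{q_k}.
\end{equation}
We now bound each remaining term of (\ref{exp}) by the corresponding term of (\ref{cs}).

If $L\in\D_j$ and $\chi_L=1$, then $\pi_sh=\pi_r\pi_Th-h^L$. Therefore
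\begin{equation}\label{pz}
p_s(X^\theta,h)\le p_r(X^\theta,\pi_sh)\le Z_j^\theta .
\end{equation}
Lemma \ref{chain}, (\ref{grad}) and Minkowski's inequality now give
\begin{equation}\label{first}
\Big(\sum_{L\in\D_j,\,L\subset K}|\Delta a_L|^2\Big)^{1/2}\le\int_0^1Z_j^\theta\Gamma_j^\theta\,d\theta .
\end{equation}

Next let $j<n$. The functionals $a_L$ and $a_{L'}$ are $\F_s$-measurable, and $a_{L''}$ is $\F_r$-measurable. Hence, for $L\subset K$,
$$
\Delta b_L=\int_0^1(z_L^\theta+e_L^\theta)\,d\theta,
$$
where, for every $L\in\D_j$,
$$
z_L^\theta=\chi_L\nabla_{\pi_sh}b_L(X^\theta),\qquad e_L^\theta=\nabla_{h^L}a_{L''}(X^\theta).
$$
By (\ref{grad}), $|e_L^\theta|\le\chi_LG_L(X^\theta)\,p_1(X^\theta,h^L)$. So (\ref{super}) and the Cauchy--Schwarz inequality give
$$
\|\Sigma e^\theta\|_K\le\sqrt2\,Z_j^\theta\Gamma_j^\theta .
$$

The $z_L^\theta$ are martingale differences under $P^\theta$. Indeed, $E[b_L|\F_s]=0$ and (\ref{cond}) imply $E[\pi_s\nabla b_L|\F_s]=0$. Since $X^\theta$ is a $(\G_t)$-Brownian motion under $P^\theta$, the variable $\pi_s\nabla b_L(X^\theta)$ has zero conditional mean given $\G_s$. Finally, the direction $\chi_L\pi_sh$ is bounded and $\G_s$-measurable.

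By (\ref{grad}) and (\ref{pz}), $|z_L^\theta|\le\chi_LG_L(X^\theta)Z_j^\theta$. We apply Lemma \ref{davis} under $P^\theta$ and return to $P$, which gives $E\|\Sigma z^\theta\|_K\le16e^{2R}E[Z_j^\theta\Gamma_j^\theta]$. Integrating in $\theta$,
\begin{equation}\label{second}
E\|\Sigma\Delta b^j\|_K\le C\int_0^1E[Z_j^\theta\Gamma_j^\theta]\,d\theta,\qquad j<n .
\end{equation}

\medskip\noindent{\it Step 5: conclusion.} Inserting (\ref{rem}), (\ref{first}) and (\ref{second}) in (\ref{exp}), and using (\ref{cs}), we obtain
$$
E\|h\|_K\le C(\eps\sqrt{q_k}+2^{-n/2}).
$$
Since $k<2m$ and $n\ge6m$, we have $2^{-n/2}/\eps\le2^{-m}$. Now (\ref{key}) follows from (\ref{markov}) and (\ref{cheap}). \qed

It is often easier to differentiate the predictions of the drift itself.

\begin{corollary}\label{pred}
Let $u\in L^2(\mu,H)$ be adapted. Suppose that, for almost all $s<r$, the functional $E[\dot u_r|\F_s]$ belongs to $\DD_{2,1}(\R^d)$ and
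$$
|\nabla_hE[\dot u_r|\F_s]|\le\gamma_{s,r}\|\pi_sh\|_\infty,\qquad\mbox{where}\quad\iint_{s<r}E[\gamma_{s,r}^2]\,ds\,dr<\infty .
$$
Then $\sum_jN_j^2\le7\iint E[\gamma_{s,r}^2]\,ds\,dr$, and Theorem \ref{main} applies.
\end{corollary}
\proof Take the uniform gauge and $g_{s,t}=\int_s^t\gamma_{s,r}\,dr$. By the Cauchy--Schwarz inequality,
$$
\tau^{-1}g_{s,s+\tau}^2\le2\int_s^{s+\tau}\Big(\frac{r-s}\tau\Big)^{1/2}\gamma_{s,r}^2\,dr .
$$
The sum of $2((r-s)/\tau)^{1/2}$ over the dyadic $\tau\ge r-s$ is less than $7$. This proves the bound. A square summable sequence satisfies (\ref{C}), by the Cauchy--Schwarz inequality applied to its tail. \qed

\section{Optimality of the criterion}

\begin{theorem}\label{opt}
Let $d\ge2$. Let $(x_j)$ be a bounded positive sequence with $x_{j+1}/x_j\to1$ and $\liminf n^{-1/2}\sum_{j\le n}x_j>0$. There is an adapted $u\in L^2(\mu,H)$ with $E[\rho(-\delta u)]=1$, and with $N_j=O(x_j)$ for the uniform gauge, such that (\ref{sde}) has no strong solution. In particular $U$ is not almost surely invertible.
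\end{theorem}
\proof As in \cite{Ts}, the drift transmits an increment modulo one through a sequence of time intervals accumulating at zero. Here the transmitting map is smooth, and its expansion is assembled from small contributions at many time scales.

\medskip\noindent{\it The drift.} We may assume that $x_j\le1$. Put $S_n=x_1+\dots+x_n$, so that $c\sqrt n\le S_n\le n$ for some $c>0$ and all $n$. For $m\ge4$ let $J_m=\{j:2^m<S_j\le2^{m+1}\}$. These sets are disjoint. With an integer $a\ge4/c^2$ we have
$$
2^{m-1}\le\sum_{j\in J_m}x_j\le2^{m+1},\qquad 2^m<j\le a4^m\quad\mbox{for }j\in J_m .
$$
For $k\ge k_0=4^4$ let $m=m(k)$ be given by $4^m\le k<4^{m+1}$, and put
$$
\ell_k=8^{-m},\qquad\eps_k=2^{-ak},\qquad t_k=\sum_{i>k}\ell_i,\qquad I_k=(t_k,t_k+\ell_k].
$$
The $I_k$ are adjacent intervals in $(0,1)$, with $I_{k+1}$ to the left of $I_k$; we write $t_{k-1}=t_k+\ell_k$. For $j\in J_m$ we have $\eps_k\le2^{-j}\le\ell_k/2$.

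Let $w^1,w^2$ be the first two coordinates of the path. Define
\begin{align*}
y_k(w)&=\eps_k^{-1}\big(w^2(t_{k-1})-w^2(t_k)\big),\\
G_t(w)&=c_k\sum_{j\in J_m}x_j2^j\big(w^1(t)-w^1((t-2^{-j})\vee t_k)\big),\qquad t\in I_k .
\end{align*}
The constant $c_k>0$ is chosen so that the Gaussian variable
$$
\eta_k=\int_{I_k}G_t\,dt=c_k\int_{I_k}\sum_{j\in J_m}x_j\min\big(1,2^j(t_{k-1}-r)\big)\,dw^1(r)
$$
has variance one. On the left half of $I_k$ all the minima equal one. Hence
\begin{equation}\label{ck}
c_k^2\ell_k\le8\cdot4^{-m}.
\end{equation}
Let $e_2$ be the second basis vector and $M$ a constant to be fixed later. Set
$$
\dot u_t=-M\eps_k\sin(2\pi y_{k+1})\,G_t\,e_2\quad\mbox{for }t\in I_k,
$$
and $\dot u_t=0$ for other $t$.

We have $E[G_t^2]\le c_k^24^{m+1}/\eps_k$. So (\ref{ck}) gives $\sum_k\eps_k^2E\int_{I_k}G_t^2dt\le32\sum_k\eps_k<\infty$. Thus $u\in L^2(\mu,H)$, and $|u|_H$ is bounded by a finite function of $w^1$. Novikov's criterion, applied conditionally on $w^1$, gives $E[\rho(-\delta u)]=1$.

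\medskip\noindent{\it The numbers $N_j$.} Let $r\in I_k$. If $s\le t_k$, then $E[\dot u_r|\F_s]=0$. If $t_k<s<r$, this conditional expectation is obtained from $\dot u_r$ by replacing $G_r$ with
$$
c_k\sum_{j\in J_m,\ 2^{-j}>r-s}x_j2^j\big(w^1(s)-w^1((r-2^{-j})\vee t_k)\big).
$$
The last bracket has variance at most $2^{-j}$. Moreover $\eps_k|\nabla_hy_{k+1}|\le2^{a+1}\|\pi_sh\|_\infty$ and $\eps_k2^j\le1$. The product rule therefore gives $|\nabla_hE[\dot u_r|\F_s]|\le\gamma_{s,r}\|\pi_sh\|_\infty$, where
$$
\|\gamma_{s,r}\|_{L^2(\mu)}\le Cc_k\sum_{j\in J_m}x_j2^{j/2}1_{\{r-s<2^{-j}\}}
$$
and $C$ depends only on $a$ and $M$. Integrating in $r$, we get for $s\in I_k$ and $\tau=2^{-i}$
$$
\|g_{s,s+\tau}\|_{L^2(\mu)}\le Cc_k\sqrt\tau\sum_{j\in J_m}x_j2^{-|i-j|/2}.
$$
For $s$ outside the $I_k$ we can take $g_{s,s+\tau}=0$. There are $3\cdot4^m$ values of $k$ for each $m$, so (\ref{ck}) gives
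\begin{equation}\label{Ni}
N_i^2\le C\sum_m\Big(\sum_{j\in J_m}x_j2^{-|i-j|/2}\Big)^2\le C\Big(\sum_jx_j2^{-|i-j|/2}\Big)^2 .
\end{equation}
Since $x_{j+1}/x_j\to1$, we have $x_j\le C2^{|i-j|/4}x_i$. Hence $N_i\le Cx_i$.

\medskip\noindent{\it Absence of a strong solution.} We use a negative moment of the two-point motion, a standard tool for random dynamical systems \cite{BS}. Let $Z$ be standard Gaussian. The density of $\alpha Z+\beta$ modulo $\pi$ is at most $C(1+|\alpha|^{-1})$. So there is a constant $C_0$ such that, for all $\alpha\ne0$ and all $\beta$,
\begin{equation}\label{gauss}
E|\sin(\alpha Z+\beta)|^{-1/2}\le C_0(1+|\alpha|^{-1/2}).
\end{equation}
Take $M=16C_0^4$, and suppose that $X=V(B)$ is a solution with $V$ adapted. Then $X^1=B^1$ for the first coordinates, and
\begin{equation}\label{rec}
y_k(X)=y_k(B)+M\eta_k(B)\sin(2\pi y_{k+1}(X)).
\end{equation}
Here $y_k(B)$ is Gaussian with variance $\ell_k/\eps_k^2\ge1$.

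Fix $n>k_0$. Let $B'$ be a Brownian motion independent of $B$ up to time $t_{n-1}$, with the same increments as $B$ afterwards. Put $X'=V(B')$ and
$$
D_k=y_k(X)-y_k(X'),\qquad F_k=y_k(X)+y_k(X'),\qquad v_k=E|\sin\pi D_k|^{-1/2}.
$$
By (\ref{rec}), $D_n$ is the sum of $y_n(B)-y_n(B')$ and an independent variable. So (\ref{gauss}) gives $v_n\le2C_0$. For $k<n$, subtracting the two relations (\ref{rec}) gives
$$
D_k=2M\eta_k(B)\sin(\pi D_{k+1})\cos(\pi F_{k+1}),
$$
and $\eta_k(B)$ is independent of $(D_{k+1},F_{k+1})$.

The Gaussian variable $y_{k+1}(B)+y_{k+1}(B')$ has variance at least one. It is independent of the family formed by $y_{k+1}(B)-y_{k+1}(B')$, $\eta_{k+1}(B)$, $\eta_{k+1}(B')$, $y_{k+2}(X)$ and $y_{k+2}(X')$. By (\ref{rec}), this family determines $D_{k+1}$ and the rest of $F_{k+1}$. Applying (\ref{gauss}) first to $\eta_k(B)$ and then to this Gaussian variable, we find
$$
v_k\le C_0+2C_0^2M^{-1/2}v_{k+1}=C_0+\tfrac12v_{k+1}.
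$$
Hence $v_{k_0}\le2C_0$ for every $n$.

As $n\to\infty$, however, $B'\to B$ in probability, and both have law $\mu$. By Lusin's theorem $V(B')\to V(B)$ in probability. So $D_{k_0}\to0$ in probability and $v_{k_0}\to\infty$, a contradiction. By Lemma \ref{yw}, $U$ is not invertible. \qed

\begin{remark}\rm
The Cameron--Martin norm $|\pi_sh|_H$ cannot replace the gauge in Theorem \ref{main}. In the example, $\eps_k|\nabla y_{k+1}|_H\le2^a\ell_k^{1/2}$ and $\eps_k2^{j/2}\le\ell_k^{1/2}$. With this norm, the $m$-th term in the middle sum of (\ref{Ni}) thus gains a factor $8^{-m}$. This gives $\sum_iN_i^2\le C\sum_m8^{-m}\sum_{j\in J_m}x_j^2<\infty$, although $U$ is not invertible.
\end{remark}

\section{Extensions and applications}

We first show that no regularity is needed with respect to an observable with fading memory. Let $k(t,r)\ge0$, $0\le r<t\le1$, be a Borel kernel which is nondecreasing and square integrable in $r$. Put
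$$
Y_t=\int_0^tk(t,r)\,dW_r,\qquad H_t=\Big\{h\in H:\int_0^tk(t,r)\dot h_r\,dr=0\Big\}.
$$
For $k=1$, $Y_t$ is the present position and $H_t$ consists of the $h$ with $h(t)=0$.

\begin{theorem}\label{memory}
Let $u\in L^2(\mu,H)$ be adapted. Suppose that, for almost every $t$, $\dot u_t$ has a derivative along each $h\in H_t$, with $|\nabla_h\dot u_t|\le\lambda_t\|h\|_\infty$ and $E\int_0^1\lambda_t^2dt<\infty$. Then Corollary \ref{pred} applies, with
$$
\iint_{s<t}E[\gamma_{s,t}^2]\,ds\,dt\le18\,E\int_0^1\lambda_t^2\,dt+32\,E|u|_H^2 .
$$
\end{theorem}
\proof Fix $s<t$ and $h=\pi_sh$. Since the kernel is monotone, $\ell=\int_0^sk(t,r)\dot h_rdr$ satisfies $|\ell|\le2k(t,s)\|h\|_\infty$. If $k(t,s)=0$ let $e=0$. Otherwise let
$$
\dot e_r=\frac{\ell}{(t-s)\,k(t,r)}\,1_{(s,t)}(r).
$$
Then $h-e\in H_t$, $|\dot e_r|\le2\|h\|_\infty/(t-s)$ and $\|h-e\|_\infty\le3\|h\|_\infty$.

Let $\phi$ be smooth, cylindrical and $\F_s$-measurable. Then $\nabla_e\phi=0$, and therefore
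$$
E[\dot u_t(\phi\,\delta h-\nabla_h\phi)]=E[\phi\,(\nabla_{h-e}\dot u_t+\dot u_t\,\delta e)].
$$
Write $\dot u_t=E\dot u_t+\int_0^tz_{r,t}\,dW_r$ by the It\^o representation theorem. The last identity says that $E[\dot u_t|\F_s]$ has, along $h$, the derivative
$$
E\Big[\nabla_{h-e}\dot u_t+\int_s^tz_{r,t}\dot e_r\,dr\,\Big|\,\F_s\Big].
$$
We may thus take
$$
\gamma_{s,t}=E\Big[3\lambda_t+\frac2{t-s}\int_s^t|z_{r,t}|\,dr\,\Big|\,\F_s\Big].
$$
Hardy's inequality in the variable $s$, together with $E\int_0^t|z_{r,t}|^2dr\le E|\dot u_t|^2$, gives the stated bound. \qed

The theorem covers every square integrable adapted drift $\dot u_t=F(t,Y_t,w)$, where $F$ is Borel and Lipschitz in $w$ for the uniform norm, uniformly in its other arguments. Indeed, $Y_t$ does not change along $H_t$, so the difference quotients along $H_t$ are bounded. Taking $F$ independent of $Y_t$ gives the Lipschitz case. Taking $F$ independent of $w$ gives Volterra equations with measurable drift.

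\begin{remark}\rm
By Minkowski's inequality, the hypothesis of Corollary \ref{pred} is stable under sums and integrals of drifts, even if they involve different kernels. For example, let $f_1,f_2,f_3$ be bounded Borel functions, let $0<\alpha<1/2$, and let $F_t$ be a bounded, uniformly Lipschitz, adapted functional. Then the shift with drift
$$
\dot u_t=f_1(t,W_t)+f_2\Big(t,\int_0^t(t-r)^{-\alpha}dW_r\Big)+\int_0^tf_3(W_t-W_q)\,dq+F_t
$$
is almost surely invertible. For the third term, use the kernel $k(t,r)=1_{\{r\ge q\}}$ for each $q$.
\end{remark}

For Markovian drifts, localization removes the integrability hypothesis as well.

\begin{corollary}\label{mark}
Let $f:[0,1]\times\R^d\to\R^d$ be Borel. Two solutions of $dX_t=-f(t,X_t)dt+dB_t$, $X_0=0$, with the same $B$ and with $\int_0^1|f(t,X_t)|^2dt<\infty$ a.s., coincide.
\end{corollary}
\proof Put $\varphi_t=|f(t,W_t)|^2$ and
$$
\psi(t,x)=E\exp\Big(-\int_t^1|f(r,x+W_r-W_t)|^2dr\Big).
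$$
By the Markov property,
$$
E\int_0^1\varphi_t\,\psi(t,W_t)\,dt=E\int_0^1\varphi_t\,e^{-\int_t^1\varphi_rdr}\,dt\le1 .
$$
So the drift $f_n=f1_{\{\psi>1/n\}}$ satisfies Theorem \ref{memory}, with $k=1$ and $\lambda=0$.

The martingale $E[\exp(-\int_0^1\varphi_rdr)|\F_t]$ is at most $\psi(t,W_t)$. Its infimum is almost surely positive on $\{\int_0^1\varphi_rdr<\infty\}$. The law of a solution is absolutely continuous and is carried by this set. Hence, almost surely, for $n$ large we have $f=f_n$ along both solutions for almost all $t$. It remains to apply Theorem \ref{main} to $f_n$, with
$$
\sigma_0=\inf\Big\{t:\sum_{i=0,1}\int_0^t|f-f_n|(r,Y_r^i)\,dr>0\Big\}\wedge1,
$$
where $Y^0,Y^1$ are the two solutions, and to let $n\to\infty$. \qed

For additive noise this contains the uniqueness statements of \cite{Zv,Ve,KR}, and it does not use the $L^{1+\eps}$ hypothesis of \cite{U25}. Markovian equations without a strong solution do exist at critical integrability \cite{LZ}. By the corollary and the Yamada--Watanabe argument, they have no solution of finite energy.

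We turn to multiplicative noise. Let $A_0,A_1,\dots,A_d$ be smooth vector fields on $\R^N$, bounded together with their derivatives, and let $A=(A_1,\dots,A_d)$. Let $\xi$ solve $d\xi=A_0(\xi)dt+A(\xi)dW$, and denote its semigroup by $\mathcal P_t$. We assume neither ellipticity nor a bracket condition.

\begin{corollary}\label{diff}
Let $f:[0,1]\times\R^N\to\R^d$ be bounded and Borel. Suppose that the functions
$$
\Phi_{s,\tau}=\int_0^\tau\mathcal P_rf(s+r,\cdot)\,dr
$$
are Lipschitz with a constant $\lambda(\tau)<\infty$ independent of $s$, and that $\lambda(\tau)=o\big(\sqrt{\tau/\log(1/\tau)}\big)$ as $\tau\to0$. Then, from every initial point,
$$
d\zeta_t=\big(A_0(\zeta_t)+A(\zeta_t)f(t,\zeta_t)\big)dt+A(\zeta_t)\,dB_t
$$
has a pathwise unique strong solution.
\end{corollary}
\proof By the Girsanov theorem and uniqueness for $\xi$, the solutions are the processes $\zeta=\xi(X)$, where $X$ solves (\ref{sde}) with $\dot u_t=-f(t,\xi_t)$. Let $J$ be the Jacobian of the flow of $\xi$, and put
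$$
\eta_t=\nabla_h\xi_t=J_t\int_0^tJ_r^{-1}A(\xi_r)\dot h_r\,dr,\qquad p_t(w,h)=\sup_{r\le t}|\eta_r| .
$$
We check that $p$ is a gauge. The first property is clear. If $h$ is adapted and $\xi$ is driven by a Brownian motion $X$, then
$$
d\eta=A_0'(\xi)\eta\,dt+\sum_iA_i'(\xi)\eta\,dX^i+A(\xi)\dot h\,dt .
$$
By It\^o's formula, $y=\eta-A(\xi)h$ starts from zero, and its drift and diffusion coefficients are bounded by $C(|y|+|h|)$. Doob's inequality and Gronwall's lemma give $E\|\eta\|_\infty^2\le CE\|h\|_\infty^2$, which is the second property.

Since $a_{s,s+\tau}=-\Phi_{s,\tau}(\xi_s)$, the chain rule for Lipschitz functions gives (\ref{grad}) with $g_{s,s+\tau}=\lambda(\tau)$. Hence $N_j=o(j^{-1/2})$, and Theorem \ref{main} applies. \qed

Finally, consider the kinetic equation in $\R^{2d}$,
\begin{equation}\label{kin}
dx_t=v_t\,dt,\qquad dv_t=f(t,x_t,v_t)\,dt+dB_t .
\end{equation}
The criterion detects both of its known regularity exponents, with only $L^2$ integrability. Let $(\alpha,\beta)$ be the Fourier variables of $(x,v)$.

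\begin{corollary}\label{kinetic}
Let $f$ be Borel, and suppose that one of the following holds:
\begin{enumerate}
\item $\int_0^1\iint(1+|\alpha|^{4/3})|\hat f(t,\alpha,\beta)|^2\,d\alpha\,d\beta\,dt<\infty$;
\item $f$ depends only on $x$ and belongs to the Sobolev space $H^a(\R^d)$ for some $a>1/2$.
\end{enumerate}
Then, for Lebesgue almost every initial point, (\ref{kin}) has at most one solution of finite energy. If $f$ is also bounded, it has a unique strong solution for almost every initial point.
\end{corollary}
\proof For $z=(x,v)$ put $\xi_s^z=(x+sv+\int_0^sW_rdr,\,v+W_s)$ and $\dot u_t=-f(t,\xi_t^z)$. Then $|\nabla_h\xi_s^z|\le2\|\pi_sh\|_\infty$, so we use the uniform gauge. Let $\mathcal P_r$ be the semigroup of $\xi$.

In the first case we integrate in $z$ against Lebesgue measure, which $z\mapsto\xi_s^z$ preserves. The integral of $E|u|_H^2$ is $\|f\|_{L^2}^2$. The function $\mathcal P_rf$ is a Gaussian convolution of $f$, evaluated at $(x+rv,v)$. The Fourier multiplier of this convolution is at most $\exp(-c(r^3|\alpha|^2+r|\beta|^2))$. Hence
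$$
\int_0^1\|\nabla\mathcal P_rf(t,\cdot)\|_{L^2}^2\,dr\le C\iint(1+|\alpha|^{4/3})|\hat f(t,\alpha,\beta)|^2\,d\alpha\,d\beta .
$$
So Corollary \ref{pred} applies for almost every $z$, with $\gamma_{s,t}=2|\nabla\mathcal P_{t-s}f(t,\cdot)|(\xi_s^z)$.

In the second case we may assume $a\le1$. We integrate in $z$ against the product of Lebesgue measure in $x$ and the standard Gaussian measure in $v$. Then $\xi_s^z$ is distributed according to the product of Lebesgue measure and the centered Gaussian measure of variance $1+s$. Again the integral of $E|u|_H^2$ is finite.

We have $a_{s,s+\tau}=-\Phi_\tau(\xi_s^z)$, where the Fourier transform of $\Phi_\tau$ in $x$ is
$$
\hat f(\alpha)\int_0^\tau e^{ir\alpha\cdot v-r^3|\alpha|^2/6}\,dr .
$$
Integrating by parts in $r$, we see that the transforms of $\nabla_x\Phi_\tau$ and $\nabla_v\Phi_\tau$ are bounded by $C|\alpha||\hat f(\alpha)|\min(\tau,|\alpha\cdot v|^{-1})$. The Gaussian mean of the square of this minimum is at most
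$$
C\min(\tau^2,\tau/|\alpha|)\le C\tau^{2a}|\alpha|^{2a-2}.
$$
Take $g_{s,s+\tau}=2|\nabla\Phi_\tau|(\xi_s^z)$. The chain rule holds for almost every $(z,s)$, by approximating $f$ in $H^a$ with smooth functions. By Plancherel's theorem, the integral of $N_j^2$ in $z$ is at most $C2^{-(2a-1)j}\|f\|_{H^a}^2$. Thus $\sum_jN_j^2<\infty$ for almost every $z$, and Theorem \ref{main} applies. \qed

The first case has the regularity $2/3$ of \cite{Zh}, where an integrability exponent larger than $2(2d+1)$ is required and every initial point is allowed. The second complements \cite{CH}, which treats bounded $1/2$-H\"older forces from every initial point. Corollary \ref{kinetic} does not reach that endpoint.

\end{document}
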